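# The Value of Reputation in Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine what reputation guarantees a patient player who faces short-run opponents in any finite stochastic game. Transitions may be irreversible, and public monitoring of the patient player is arbitrary. There is a payoff $W$, the limit of a Bellman equation, which one commitment type secures in every Nash equilibrium, whatever the other types and the opponents' payoff-irrelevant private signals. No commitment type secures more. With identified actions and one opponent with generic payoffs, $W$ has a finite description: the player follows a routine that is safe against every mistaken reply, and departs from it only by surprise. This yields a necessary and sufficient condition for reputation to deliver the Stackelberg payoff, and a closed form for games with exit. When commitment types are rare, $W$ replaces the minmax payoff in a folk theorem.

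## 1. Introduction

The commitment payoff theorem of Fudenberg and Levine (1989, 1992) has two steps. A long-run player who imitates a commitment type can be badly mispredicted only a bounded number of times, and a patient player does not care about a bounded number of periods. The prior need only give the commitment type positive weight.

The second step requires the game to be the same after a wrong prediction as before it. Often it is not. An entrant who expects to be accommodated may displace the incumbent, a run may close a bank, and an attack may end a currency peg. Luo (2024) shows that exit of this kind can destroy the commitment payoff theorem. He restores it through a Markov refinement when monitoring is perfect and there is one pure commitment type, and leaves open noisy monitoring, mixed commitments, and multiple types. Behind these lies a general question: when actions have permanent consequences, what does a reputation guarantee?

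This paper answers that question for every finite stochastic game between a long-run player and short-run players whose actions are observed. I impose no condition on payoffs, on transitions, or on the public signal of the long-run player's action. A *guarantee* means what it means for the Fudenberg–Levine bound. It must hold in every Nash equilibrium, whatever other types are in the prior and whatever payoff-irrelevant private signals the short-run players receive.

There are three main results.

1. *The value of reputation.* Theorem 1 identifies the best guarantee $W$. It is the limit value of a commitment problem in which an adversary may distort the short-run players' forecasts at a vanishing statistical cost. One commitment type secures $W$. For any commitment type, I construct an exact equilibrium with three types that pays little more.

2. *A finite description.* With identified actions and one short-run player with generic payoffs, Theorem 2 shows that $W$ is the largest function satisfying finitely many inequalities and a reachability condition. The uniform prior over stationary strategies attains it in every such game.

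3. *Rare commitment types.* The equilibria in Theorem 1 put most of the prior on the third type. Theorem 3 shows that when the long-run player is almost certainly rational, $W$ is his individually rational payoff.

Irreversibility as such need not hurt the long-run player. I give an example in which reputation delivers the full commitment payoff from an action that can be taken only once. The danger comes from an opponent whose single mistake does lasting damage.

Section 2 presents the model and Section 3 the general results. Sections 4 and 5 treat exit and regime change, and Section 6 concludes. The appendix contains the remaining proofs.

### 1.1 Related Literature

The closest papers are Luo (2024) and Celentani and Pesendorfer (1996). The latter study a large player facing a continuum of long-lived small players with state variables. They give sufficient conditions for a commitment payoff theorem, including a form of reversibility, and show that it can fail for a durable goods monopolist. My opponents are myopic, so neither model contains the other. To my knowledge, no earlier paper gives a tight reputation bound for general transitions. Ekmekci and Maestri (2019) study irreversible stopping by a long-lived opponent. In Ely and Välimäki (2003) and Ely, Fudenberg and Levine (2008), unfavorable types lead short-run players to stay out.

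The lower bound uses the entropy argument of Gossner (2011). The logarithmic cost of a continuous prior is familiar from Clarke and Barron (1990). My Bellman equation resembles the robust control problems of Hansen and Sargent (2001) and Woodford (2010), where distorted beliefs are assumed; here they come from Bayesian updating in equilibrium. I describe private signals by obedience constraints, as in Bergemann and Morris (2016). Letting an unlikely type dominate beliefs after a deviation, as I do in Theorem 3, follows Fudenberg, Kreps and Levine (1988).

The algebraic method for taking limits goes back to Bewley and Kohlberg (1976). Playing irreversible actions with small probability is a classical device in stochastic games (Everett, 1957; Blackwell and Ferguson, 1968; Vieille, 2000). Grover et al. (2026) study how many exogenous disturbances a strategy can withstand, in a model without beliefs or reputation.

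## 2. Model

### 2.1 The Stage Game

There is a finite set of states $S$. In state $s$, the long-run player chooses $a\in A$ while $N$ short-run players choose $b=(b_1,\dots,b_N)\in B$. Action sets are finite. They may depend on the state, which I suppress. The long-run player receives $v(s,a,b)\in[0,1]$, and short-run player $i$ receives $u_i(s,a,b)$.

A signal $y$ from a finite set and the next state $s'$ are then drawn with probability $q(y,s'\mid s,a,b)$. The outcome $(b,y,s')$ is public. For $w\in\mathbb R^S$, write
$$qw(s,a,b)=\sum_{y,s'}q(y,s'\mid s,a,b)\,w(s').$$
All these functions extend linearly to mixed actions, and $\|\cdot\|$ is the maximum norm.

### 2.2 The Dynamic Game

New short-run players arrive in each period $t=0,1,\dots$. The long-run player's payoff is $\mathbb E\sum_t\lambda\delta^tv_t$, where $v_t$ is his stage payoff and $\lambda=1-\delta$ throughout. A public history $h$ lists the initial state and past public outcomes. When $h$ is understood, $s$ denotes its last state.

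At each $h$, a profile $\theta=(\theta_1,\dots,\theta_N)$ of payoff-irrelevant signals is drawn from a distribution that depends only on $h$. Short-run player $i$ observes $h$ and $\theta_i$. The long-run player has one of three kinds of type:

- The *rational type* $\omega_R$ observes $h$ and his own past actions, and maximizes his payoff.
- A *commitment type* follows a fixed map from public histories to $\Delta(A)$. It is *stationary* if it plays a fixed $x_s$ in each state $s$.
- An *informed type* follows a fixed map from pairs $(h,\theta)$ to $\Delta(A)$. An example is a seller who can tell his customers apart.

A *perturbation* consists of a prior $\mu$ over types and the signal distributions. It is *signal-free* if the signals are degenerate, which gives the usual reputation model.

A *posture* $\sigma$ is a probability distribution over commitment types. It is outcome-equivalent to the single commitment type that plays its conditional mean action at each public history. For $\varepsilon\in(0,1/2]$, let
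$$\underline U(s;\sigma,\varepsilon,\delta)$$
be the infimum of the rational type's payoff from initial state $s$, over all Nash equilibria of all perturbations with $\mu(\omega_R)\ge\varepsilon$ and $\mu\ge\varepsilon\sigma$.

## 3. Commitment Payoff Theorems

### 3.1 The Value of Reputation

A *forecast* is a distribution $\gamma\in\Delta(A\times B)$, with marginal $\gamma_B$ on $B$. It is *obedient* at $s$ if, for all $i$, $b_i$ and $b_i'$,
$$\sum_{a,b_{-i}}\gamma(a,b_i,b_{-i})\,[u_i(s,a,b_i,b_{-i})-u_i(s,a,b_i',b_{-i})]\ge0 .$$
Let $\rho_s(\gamma)$ be the distribution of the public outcome $(b,y,s')$ under $\gamma$. If the long-run player actually plays $\alpha$, the outcome instead has distribution $\rho_s(\alpha\otimes\gamma_B)$. I measure the forecast's error by the squared Hellinger distance $H^2(p,p')=\sum(\sqrt p-\sqrt{p'})^2$:
$$D_s(\alpha,\gamma)=H^2\big(\rho_s(\alpha\otimes\gamma_B),\rho_s(\gamma)\big)\in[0,2].$$

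For $\eta\in(0,1)$, the obedient forecasts that put weight at least $\eta$ on the truth form the compact convex set
$$\Gamma_\eta(s,\alpha)=\{\gamma\text{ obedient at }s:\ \gamma\ge\eta\,\alpha\otimes\gamma_B\}.$$
This set contains a forecast with zero error, namely $\alpha\otimes\beta$ for any Nash equilibrium $\beta$ of the short-run players' game against $\alpha$.

Write $\Phi_w(s,\alpha,\beta)=\lambda v(s,\alpha,\beta)+\delta\,qw(s,\alpha,\beta)$, and consider the equation
$$V(s)=\sup_{\alpha\in\Delta(A)}\ \min_{\gamma\in\Gamma_\eta(s,\alpha)}\big\{\Phi_V(s,\alpha,\gamma_B)+\eta D_s(\alpha,\gamma)\big\}.\tag{1}$$
Its right side is a monotone contraction of $\mathbb R^S$. It preserves $[0,1]^S$ because a zero-error forecast is always available. Thus (1) has a unique solution $V_{\lambda,\eta}\in[0,1]^S$.

**Lemma 1.** *The limit*
$$W=\lim_{\eta\to0}\ \lim_{\lambda\to0}V_{\lambda,\eta}$$
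*exists. Moreover, there is $k\ge1$ such that $V_{\lambda_n,\eta_n}\to W$ whenever $\eta_n\to0$ and $\lambda_n\le\eta_n^k$ for all large $n$.*

**Theorem 1 (Value of Reputation).** *In every finite stochastic game, the following hold.*

1. *There is a posture $\sigma^\ast$, supported on countably many stationary types, such that for all $s$ and $\varepsilon$,*
$$\liminf_{\delta\to1}\underline U(s;\sigma^\ast,\varepsilon,\delta)\ge W(s).$$
2. *For every $\kappa>0$ there are $\varepsilon>0$ and $\bar\delta<1$ such that, for all $s$, all $\delta>\bar\delta$ and all postures $\sigma$,*
$$\underline U(s;\sigma,\varepsilon,\delta)\le W(s)+\kappa .$$

Part 2 allows the posture to depend on history and on the discount factor, so no enrichment of the commitment types improves on $W$.

**Proof.** I use two bounds that hold at each discount factor.

**Lemma 2.** *Let $x$ be a stationary strategy that attains the supremum in (1) to within $\lambda\eta$ in every state. Suppose the prior gives type $x$ probability at least $p>0$, and the short-run players best reply to some strategy of the rational type. Then playing $x$ from $s_0$ yields at least*
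$$V_{\lambda,\eta}(s_0)-\eta\big(1+1/p+\log(1/p)\big).$$

Let $\lambda_n=e^{-\sqrt n}$ and $\eta_n=(n+1)^{-3}$ for $n\ge1$, and choose $x^n$ as in Lemma 2 for these parameters. Let $\sigma^\ast$ select $x^n$ with probability $1/(n(n+1))$.

Fix an equilibrium of a perturbation with $\mu\ge\varepsilon\sigma^\ast$, and take $n$ with $\lambda_{n+1}<\lambda\le\lambda_n$. Apply Lemma 2 with $p=\varepsilon/(n(n+1))$. Together with Lemma 1, it shows that the payoff stream from $x^n$, discounted at rate $\lambda_n$, is worth at least $W(s_0)-o(1)$. The error does not depend on the perturbation or the equilibrium. Payoffs are nonnegative,
$$\lambda(1-\lambda)^t\ge\frac{\lambda_{n+1}}{\lambda_n}\,\lambda_n(1-\lambda_n)^t,$$
and $\lambda_{n+1}/\lambda_n\to1$. Hence the same bound holds at rate $\lambda$, which proves part 1.

**Lemma 3.** *Fix $\lambda,\eta,\nu\in(0,1)$, $m\in(0,\eta)$, an initial state $s_0$ and a posture $\sigma$. There is a perturbation with weight $m(1-\nu)$ on $\omega_R$, weight $m\nu$ on $\sigma$, and weight $1-m$ on one informed type, which has an equilibrium paying the rational type at most*
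$$V_{\lambda,\eta}(s_0)+\nu+\frac{1+4/\eta^2}{\log(\eta/m)} .$$

Choose $\eta$ and then $\bar\delta$ so that $V_{\lambda,\eta}\le W+\kappa/2$ for $\delta>\bar\delta$. Choose $\nu\le1/2$ and $m$ so that each of the last two terms is at most $\kappa/4$. Part 2 follows with $\varepsilon=m\nu$. ∎

The difficulty in Lemma 3 is that the rational type need not imitate anyone, while the short-run players must be exactly Bayesian about whatever he does. I merge the rational type and $\sigma$ into one fictitious player and let the adversary in (1) respond to that player's average action. A fixed point makes the rational type's behavior optimal. The third type is then defined to supply the difference between the adversary's forecast and the merged player's behavior.

The third type's strategy depends on $\delta$, but the underlying Bayesian game need not. That type can be replaced by a strategic type who sees the signals and is indifferent among outcomes. When $N=1$, the signals can be taken to be i.i.d. and uniform.

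Two special cases connect $W$ to known values. If there is one state, (1) reads $V=\sup_\alpha\min_\gamma\{v+(\eta/\lambda)D\}$. Monotonicity in $\eta/\lambda$ and compactness of $\Gamma_\eta$ give
$$W=\lim_{\eta\to0}\ \sup_\alpha\ \min\{v(\alpha,\gamma_B):\gamma\in\Gamma_\eta(\alpha),\ D(\alpha,\gamma)=0\}.$$
This is the self-confirming bound of Fudenberg and Levine (1992), with the constraint $\gamma\ge\eta\,\alpha\otimes\gamma_B$ in place of their exclusion of weakly dominated replies. If instead the short-run players are always indifferent, $W$ is the limit value of the zero-sum stochastic game with payoff $v$.

### 3.2 Routines and Surprises

In this subsection $N=1$. Let $\mathrm{BR}(s,\alpha)$ be the short-run player's set of pure best replies. Let $B^\ast(s)=\bigcup_\alpha\mathrm{BR}(s,\alpha)$ be the set of actions she takes under some belief.

**Assumption 1 (Identification).** For each $(s,b)$, the map $\alpha\mapsto q(\cdot\mid s,\alpha,b)$ is injective.

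**Assumption 2 (Nondegeneracy).** If $b\in\mathrm{BR}(s,\alpha)$, then $\mathrm{BR}(s,\alpha')=\{b\}$ for some $\alpha'$ with $\operatorname{supp}\alpha'\subset\operatorname{supp}\alpha$.

Assumption 2 holds for almost all $u$. It can fail only if, for some $s$ and $b$, the maximum of $\min_{b'\ne b}[u(s,\alpha,b)-u(s,\alpha,b')]$ over some face of $\Delta(A)$ is exactly zero. It implies that each $b\in B^\ast(s)$ is the unique best reply to some full-support action $\pi^{s,b}$. Let $c_0>0$ be the smallest probability appearing in these actions. Neither assumption restricts the law of the next state.

A *routine* is a stationary pair $(x,b)$ with $b_s\in\mathrm{BR}(s,x_s)$ for every $s$. It induces a Markov chain on $S$, and each recurrent class of that chain has a long-run average payoff.

Given a routine and $w\in\mathbb R^S$, call $\alpha$ *admissible* at $s$ if $qw(s,\alpha,b_s)\ge w(s)$. Draw an arrow $s\to s'$ if some admissible $\alpha$ leads from $s$ to $s'$ with positive probability against $b_s$. Call a recurrent class of the routine *good* if its average payoff is at least $w(s)$ for each of its states $s$.

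**Definition.** A function $w\in\mathbb R^S$ is *securable* if some routine satisfies:

- *Safety.* $qw(s,x_s,b')\ge w(s)$ for every $s$ and every $b'\in B^\ast(s)$.
- *Progress.* From every state, a possibly empty path of arrows leads to a good class.

**Theorem 2 (Finite Characterization).** *Under Assumptions 1 and 2, $W$ is the largest securable function. Moreover, part 1 of Theorem 1 holds when $\sigma^\ast$ is the uniform distribution over stationary strategies.*

The routine must withstand every reply that any belief could justify. The actions that generate arrows need only work against the correct reply $b_s$. The long-run player takes them with small probability, as surprises, so they are unlikely to coincide with one of the few mistaken forecasts.

**Proof.** The first lemma extracts a routine from a sequence of discounted problems.

**Lemma 4.** *Suppose $\lambda_n\to0$, $w_n\to w$, $x^n\to x$, and, for all $s$ and $n$, $b_s\in\mathrm{BR}(s,x_s^n)$ and*
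$$w_n(s)\le\lambda_nv(s,x_s^n,b_s)+(1-\lambda_n)\,qw_n(s,x_s^n,b_s)+o(\lambda_n).\tag{2}$$
*Then $(x,b)$ is a routine, each $x_s$ is admissible, and Progress holds for $w$.*

Take $\eta_n\to0$, $\lambda_n=\eta_n^k$ and $w_n=V_{\lambda_n,\eta_n}$, so that $w_n\to W$. Let $x^n$ attain the supremum in (1) to within $\lambda_n\eta_n$. Along a subsequence, $x^n\to x$, and a fixed $b_s$ is a best reply to every $x_s^n$.

Inserting the forecast $x_s^n\otimes b_s$ in (1) gives (2), and hence Progress. For $b'\in B^\ast(s)$, the forecast $\pi^{s,b'}\otimes b'$ is feasible once $\eta_n\le c_0$. Inserting it gives
$$w_n(s)\le\lambda_n+qw_n(s,x_s^n,b')+3\eta_n,$$
and Safety follows in the limit. Thus $W$ is securable.

**Lemma 5.** *Let $w$ be securable and $\kappa>0$. There are constants $K>0$ and $k'\ge1$, and stationary strategies $x^\xi$ for all small $\xi>0$, with the following property. For each $\lambda\le\xi^{k'}$, some $f\in\mathbb R^S$ with $\|f-w\|\le4\kappa$ satisfies*
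$$\Phi_f(s,x_s^\xi,\gamma_B)+K\xi\,D_s(x_s^\xi,\gamma)\ge f(s)\tag{3}$$
*for every $s$ and every $\gamma$ obedient at $s$.*

Given $\eta$, take $\xi\le\eta/K$. For small $\lambda$, the operator in (1) maps $f$ above itself, so $V_{\lambda,\eta}\ge f\ge w-4\kappa$. Hence $W\ge w$. The claim about the uniform distribution also follows from (3) and is proved in the appendix. ∎

Theorem 2 says exactly when reputation substitutes for commitment. Let $V^\ast_\lambda$ solve
$$V(s)=\max\{\Phi_V(s,\alpha,b):b\in\mathrm{BR}(s,\alpha)\}.$$
The *Stackelberg payoff* is $V^\ast=\lim_{\lambda\to0}V^\ast_\lambda$. The limit exists by the argument for Lemma 1, and $W\le V^\ast$ because the adversary in (1) can forecast correctly.

**Corollary 1.** *Under Assumptions 1 and 2, some posture guarantees the Stackelberg payoff from every state if and only if $V^\ast$ is securable. This holds if $V^\ast$ is constant across states. It also holds if the short-run action does not affect the law of the next state.*

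**Proof.** The equivalence follows from Theorems 1 and 2. By Lemma 4, a limit of optimal stationary commitments is an admissible routine that satisfies Progress for $V^\ast$. Safety is automatic in the first case and is the same as admissibility in the second. ∎

In a large class of games, the converse needs no private signals.

**Proposition 1.** *Suppose Assumptions 1 and 2 hold and, in each state, the law of the next state depends only on $a$ or only on $b$. Then part 2 of Theorem 1 holds with signal-free perturbations.*

Some such condition is needed. Suppose $a\in\{0,1\}$, and the best reply is Left, Middle or Right according to which third of $[0,1]$ contains the probability of $a=1$. The game ends at once, with permanent payoff $0$ after $(1,\text{Left})$ or $(0,\text{Right})$ and $1$ otherwise. Then $W=1/2$. Without signals, the short-run player never mixes Left with Right, so the rational type obtains $1$ in the limit.

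### 3.3 Rare Commitment Types

When the long-run player is almost certainly rational, forecasts along the equilibrium path are almost correct. His lowest equilibrium payoff can then exceed $W$, just as it can exceed the minmax payoff under complete information. What $W$ determines is how severely he can be punished.

**Theorem 3 (Folk Theorem).** *Suppose $N=1$ and the long-run player's action is publicly observed.*

1. *For every $\kappa\in(0,1)$ there are $\varepsilon>0$ and $\bar\delta<1$ with the following property. Take $\delta>\bar\delta$, any posture $\sigma$, and any pure public profile $(a(h),b(h))$ with continuation payoffs $U(h)$. Suppose that at each history on its path, $b(h)$ is the unique best reply to $a(h)$ and*
$$U(h)\ge qW(s,a,b(h))+\kappa\quad\text{for all }a\ne a(h).$$
*Then this is the rational type's equilibrium path in a perturbation with $\mu(\omega_R)\ge1-\kappa$ and $\mu\ge\varepsilon\sigma$. Under the hypotheses of Proposition 1, the perturbation can be signal-free.*

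2. *There is a posture $\sigma^{\ast\ast}$ with the following property. Fix $t$, $\varepsilon>0$ and $\kappa>0$, and let $\delta$ be close to one. In any equilibrium with $\mu(\omega_R)>0$ and $\mu\ge\varepsilon\sigma^{\ast\ast}$, consider a history of length at most $t$ that the rational type reaches with positive probability. His continuation payoff there is at least $\max_a qW(s,a,\beta)-\kappa$, where $\beta$ is the current distribution of the short-run action.*

## 4. Exit and the Chain Store Game

Suppose there is one live state, which I drop from the notation. Every other state is absorbing and has a single action profile. In the live state, $(a,b)$ ends the game with probability $e(a,b)$. When $e(x,b)>0$, let $r(x,b)$ be the expected permanent payoff conditional on the game ending under $(x,b)$.

**Proposition 2.** *Under Assumptions 1 and 2, with $\min\varnothing=+\infty$ and $\max\varnothing=-\infty$, the value of reputation in the live state is*
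$$W=\max_{x,\ b\in\mathrm{BR}(x)}\ \min\Big\{\ \min_{b'\in B^\ast:\ e(x,b')>0}r(x,b'),\ \ \max\Big\{v(x,b),\ \max_{a:\ e(a,b)>0}r(a,b)\Big\}\Big\}.$$
*In particular, if exit pays zero, then*
$$W=\max\{v(x,b):\ b\in\mathrm{BR}(x),\ e(x,b')=0\text{ for all }b'\in B^\ast\},$$
*and $W=0$ if this set is empty.*

When exit is the worst outcome, reputation therefore delivers the best commitment payoff among those actions that no mistaken opponent can make fatal.

Consider a discounted version of Luo's chain store game with observed actions. The incumbent fights or accommodates. Accommodating is dominant in the stage game, and the entrant prefers to enter when fighting has probability below $1/2$. Entry ends the game with probability $e\in(0,1)$, and exit pays zero. Fighting while the entrant stays out pays $\bar v>0$.

Proposition 2 gives $W=0$. The path with $J$ periods of accommodated entry, followed by deterrence forever, satisfies Theorem 3 for small $\kappa$. Its limit payoff is $(1-e)^J\bar v$. Thus no choice of commitment types, however mixed or history-dependent, removes Luo's low-payoff equilibria. This is so even without private signals and with an almost certainly rational incumbent.

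One additional type also defeats the Markov refinement. Alongside the type who always fights, add a much likelier type who fights with probability $1/4$ for $J$ periods and always thereafter. Before date $J$, let the entrant enter and the rational type accommodate. From date $J$ on, let him fight and the entrant stay out unless he is known to be rational, in which case they revert to accommodated entry. This is an equilibrium for $\delta$ near one, because early actions do not affect his continuation payoff and a later deviation leaves him $O(\lambda)$. Play depends only on the belief over continuation types, and his limit payoff is again $(1-e)^J\bar v$.

## 5. Regime Change

A central bank wants to leave a currency peg. In each period it publicly holds or floats, while a speculator simultaneously attacks or waits. The speculator prefers to attack when floating has probability above $1/3$. Holding pays $1/2$ if she waits and $1/4$ if she attacks. Floating ends the game, with permanent payoff $1$ if she waits and $0$ if she attacks.

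The bank's minmax payoff is $1/4$. A commitment to float on a known date invites an attack on that date and yields at most $1/2$. The bank can float only once, so it cannot build a record of floating.

Nevertheless $W=1$, as Proposition 2 shows with $x=\text{Hold}$ and $b=\text{Wait}$. The routine is to hold, and the float comes as a surprise. Under any prior with positive weight on the uniform posture, a patient bank obtains nearly its highest feasible payoff in every equilibrium.

Now suppose an attack breaks a held peg with some small positive probability, leaving the bank with zero. The Stackelberg payoff is still $1$, but every routine is now exposed to a mistaken attack, so $W=0$. The guarantee drops discontinuously because it must hold however unlikely the commitment types are.

## 6. Discussion

Reputation limits how often opponents are wrong, but it gives no control over when they are wrong. In a repeated game the timing is immaterial to a patient player. In a stochastic game it can be decisive, and $W$ measures its effect exactly.

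Three questions remain. The first is the best guarantee over signal-free perturbations outside the class in Proposition 1. It is at least $W$, and the example after that proposition shows that it can be larger. The second is the exact equilibrium payoff set when commitment types are rare, since Theorem 3 constructs only pure paths with strict incentives. The third is the value of reputation against forward-looking opponents, for whom a forecast concerns the whole future of play.

## References

Bergemann, D., and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. *Theoretical Economics* 11.

Bewley, T., and E. Kohlberg (1976). The asymptotic theory of stochastic games. *Mathematics of Operations Research* 1.

Blackwell, D., and T. Ferguson (1968). The big match. *Annals of Mathematical Statistics* 39.

Bochnak, J., M. Coste, and M.-F. Roy (1998). *Real Algebraic Geometry*. Springer.

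Celentani, M., and W. Pesendorfer (1996). Reputation in dynamic games. *Journal of Economic Theory* 70.

Clarke, B., and A. Barron (1990). Information-theoretic asymptotics of Bayes methods. *IEEE Transactions on Information Theory* 36.

Ekmekci, M., and L. Maestri (2019). Reputation and screening in a noisy environment with irreversible actions. MPRA Paper 100885.

Ely, J., D. Fudenberg, and D. Levine (2008). When is reputation bad? *Games and Economic Behavior* 63.

Ely, J., and J. Välimäki (2003). Bad reputation. *Quarterly Journal of Economics* 118.

Everett, H. (1957). Recursive games. In *Contributions to the Theory of Games III*. Princeton University Press.

Fudenberg, D., D. Kreps, and D. Levine (1988). On the robustness of equilibrium refinements. *Journal of Economic Theory* 44.

Fudenberg, D., and D. Levine (1989). Reputation and equilibrium selection in games with a patient player. *Econometrica* 57.

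Fudenberg, D., and D. Levine (1992). Maintaining a reputation when strategies are imperfectly observed. *Review of Economic Studies* 59.

Gossner, O. (2011). Simple bounds on the value of a reputation. *Econometrica* 79.

Grover, K., M. Zubia, D. Chakraborty, M. Azeem, N. Jansen, and J. Křetínský (2026). Resilient strategies for stochastic systems: How much does it take to break a winning strategy? arXiv:2602.24191.

Hansen, L., and T. Sargent (2001). Robust control and model uncertainty. *American Economic Review* 91.

Luo, D. (2024). Reputation in the shadow of exit. arXiv preprint.

Puterman, M. (1994). *Markov Decision Processes*. Wiley.

Vieille, N. (2000). Small perturbations and stochastic games. *Israel Journal of Mathematics* 119.

Woodford, M. (2010). Robustly optimal monetary policy with near-rational expectations. *American Economic Review* 100.

## APPENDIX: OMITTED PROOFS

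I use the following standard facts. Let $P$ and $Q$ be laws of the public history, with $Q(h)>0$ whenever $P(h)>0$. Put $L_t=P(h_t)/Q(h_t)$. Let $\mathrm{KL}_t$ be the relative entropy of the next outcome under $P$ with respect to $Q$, given $h_t$. Expectations are under $P$.

**(F1)** The process $1/L_t$ is a nonnegative supermartingale starting at $1$. For every bounded stopping time $\tau$, $\mathbb E\log L_\tau=\mathbb E\sum_{t<\tau}\mathrm{KL}_t$.

**(F2)** $H^2(p,p')\le\mathrm{KL}(p\|p')$. If $p'\ge\eta p$, then also
$$\mathrm{KL}(p\|p')\le\sum_{p'>0}\frac{(p-p')^2}{p'}\le(1+\eta^{-1/2})^2H^2(p,p')\le\frac4\eta H^2(p,p').$$

**(F3)** Let a finite Markov chain have transition matrix $M$, payoff vector $\mathbf v$ and long-run average payoff vector $g$. Then $g+\ell=\mathbf v+M\ell$ for some vector $\ell$ (Puterman, 1994, Section 8.2).

### PROOF OF LEMMA 1

By the Tarski–Seidenberg theorem, a set defined by a first-order formula in polynomial inequalities is semialgebraic. A bounded semialgebraic function on $(0,1)$ has a limit at zero. A positive one exceeds $t^k$ near zero for some $k\ge1$. See Bochnak, Coste and Roy (1998, Chapter 2).

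Equation (1) shows that $V_{\lambda,\eta}$ is semialgebraic in $(\lambda,\eta)$. Hence $W_\eta=\lim_{\lambda\to0}V_{\lambda,\eta}$ exists and is semialgebraic. Lowering $\eta$ enlarges $\Gamma_\eta$ and reduces the penalty, so $W_\eta$ decreases to a limit $W$. Finally,
$$\Lambda(\eta)=\sup\{\bar\lambda\le1:\ \|V_{\lambda,\eta}-W_\eta\|\le\eta\text{ for all }\lambda<\bar\lambda\}$$
is positive and semialgebraic. Thus $\Lambda(\eta)>\eta^k$ for small $\eta$, which gives the second claim. ∎

### PROOF OF LEMMA 2

Let $Q$ be the law of play averaged over types, and $P$ the law when the long-run player uses $x$. The distribution $\beta_h$ of $b$ at $h$ is the same for every type, because the signal distribution depends only on $h$.

If $Q(h)>0$, let $\gamma_h$ be the conditional law of $(a,b)$ under $Q$. Its marginal is $\beta_h$. It is obedient, since otherwise some short-run player would gain by playing $b_i'$ whenever her strategy calls for $b_i$ at $h$. Also,
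$$Q(h)\gamma_h\ge p\,P(h)\,x_s\otimes\beta_h .$$
Hence $L_t\le1/p$, and $\gamma_{h_t}\in\Gamma_\eta(s_t,x_{s_t})$ before the first time $\tau$ at which $pL_t<\eta$.

By (F1) and the maximal inequality, $P(\tau<\infty)\le\eta/p$. Writing $D_t=D_{s_t}(x_{s_t},\gamma_{h_t})$, (F1) and (F2) give $\mathbb E\sum_tD_t\le\log(1/p)$.

Let $V=V_{\lambda,\eta}$. For $t<\tau$, the choice of $x$ gives
$$V(s_t)\le\mathbb E[\lambda v_t+\delta V(s_{t+1})\mid h_t]+\eta D_t+\lambda\eta .$$
Multiply by $\delta^t$, sum over $t<\tau$, and use $v\ge0$ and $V\le1$. This yields
$$V(s_0)\le\mathbb E\sum_t\lambda\delta^tv_t+\eta\log(1/p)+\eta+\eta/p .\qquad∎$$

### PROOF OF LEMMA 3

Write $V=V_{\lambda,\eta}$. Define the *adverse* and the *truthful* forecasts by
$$\begin{aligned}\mathcal A(s,\alpha)&=\{\gamma\in\Gamma_\eta(s,\alpha):\ \Phi_V(s,\alpha,\gamma_B)+\eta D_s(\alpha,\gamma)\le V(s)\},\\ \mathcal T(s,\alpha)&=\{\gamma\in\Gamma_\eta(s,\alpha):\ \gamma=\alpha\otimes\gamma_B\}.\end{aligned}$$
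Both sets are nonempty, the first by (1). Both have closed graph in $\alpha$. Both are convex, the first because $H^2$ is jointly convex.

*Step 1: a fixed point.* Consider arrays $(\alpha_h,\bar\alpha_h,\gamma_h)_h$ in the compact convex set
$$\prod_h\big[\Delta(A)\times\Delta(A)\times\Delta(A\times B)\big].$$
Given an array, let $\beta_h$ be the marginal of $\gamma_h$ on $B$. Let $Q(h)$ be the probability of $h$ when action profiles are drawn from $(\gamma_h)$.

Define a second law $P$ as follows. The long-run player follows $(\alpha_h)$ with probability $1-\nu$ and is drawn from $\sigma$ with probability $\nu$. Short-run profiles are drawn from $(\beta_h)$, independently of his action. Let $P(h,a)$ be the probability that $h$ occurs and $a$ is then played. Both $Q(h)$ and $P(h,a)$ are continuous in the array.

Map the array to the set of all $(\alpha'_h,\bar\alpha'_h,\gamma'_h)_h$ such that, at every $h$:

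- $\alpha'_h$ is supported on actions that are optimal at $h$ in the discounted decision problem against $(\beta_h)$;
- $P(h)\bar\alpha'_h(a)=P(h,a)$ for all $a$;
- $\gamma'_h$ lies in $\mathcal A(s,\bar\alpha_h)$ if $mP(h)<\eta Q(h)$, in $\mathcal T(s,\bar\alpha_h)$ if $mP(h)>\eta Q(h)$, and in the convex hull of their union at equality.

The values of this correspondence are nonempty and convex. Its graph is closed; for the first condition, discounting makes optimal continuation values continuous in $(\beta_h)$ in the product topology. The Kakutani–Fan–Glicksberg theorem gives a fixed point. At this point, the conditional law of $(a,b)$ at $h$ under $P$ is $\bar\alpha_h\otimes\beta_h$.

*Step 2: the third type.* I claim that, at every $h$,
$$Q(h)\ge mP(h)\qquad\text{and}\qquad Q(h)\gamma_h\ge mP(h)\,\bar\alpha_h\otimes\beta_h .\tag{4}$$
The first inequality holds at the initial history. Suppose it holds at $h$. If $mP(h)\le\eta Q(h)$, the second follows from $\gamma_h\in\Gamma_\eta(s,\bar\alpha_h)$. Otherwise $\gamma_h=\bar\alpha_h\otimes\beta_h$, and the second follows from the first. Multiplying the second inequality by $q(y,s'\mid s,a,b)$ and summing over $a$ gives the first at each successor of $h$. This proves (4).

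At $h$, draw the signal profile from $\beta_h$, and let each short-run player play her signal. Let the rational type follow $(\alpha_h)$. When the signal profile is $b$, let the informed type play $a$ with probability
$$\frac{Q(h)\gamma_h(a,b)-mP(h)\bar\alpha_h(a)\beta_h(b)}{[Q(h)-mP(h)]\,\beta_h(b)},$$
and arbitrarily if the denominator is zero. By (4), the numerators are nonnegative, and they sum over $a$ to the denominator.

By induction, the joint probability of the informed type and history $h$ is $Q(h)-mP(h)$. The other types contribute $mP(h)$. The total probability of $(h,a,b)$ is therefore $Q(h)\gamma_h(a,b)$. Since $\gamma_h$ is obedient, the short-run players best reply.

The rational type faces $(\beta_h)$ whatever his private history, and he takes an optimal action at every history. The profile is thus a Nash equilibrium.

*Step 3: the payoff.* Let $\tau$ be the first time at which $L_t\ge\eta/m$, and let $D_t=D_{s_t}(\bar\alpha_{h_t},\gamma_{h_t})$. Forecasts before $\tau$ are adverse. Summing the inequality that defines $\mathcal A$ gives
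$$\mathbb E\sum_{t<\tau}\delta^t(\lambda v_t+\eta D_t)\le V(s_0)\le1.\tag{5}$$
The expected payoff under $P$ is therefore at most $V(s_0)+\mathbb E\delta^\tau$.

On $\{\tau\le n\}$ we have $\log L_{\tau\wedge n}\ge\log(\eta/m)$, and elsewhere $\log L_{\tau\wedge n}\ge-1/L_{\tau\wedge n}$. By (F1) and (F2),
$$P(\tau\le n)\log(\eta/m)-1\le\mathbb E\log L_{\tau\wedge n}\le\frac4\eta\,\mathbb E\sum_{t<\tau\wedge n}D_t .$$
Multiply by $\lambda\delta^n$, sum over $n\ge0$, and use (5). This gives
$$\mathbb E\delta^\tau\le\frac{1+4/\eta^2}{\log(\eta/m)}.$$
The rational type has weight $1-\nu$ under $P$, so his payoff exceeds the payoff under $P$ by at most $\nu$. ∎

### PROOF OF LEMMA 4

Taking limits shows that $b_s\in\mathrm{BR}(s,x_s)$ and that $x_s$ is admissible. From any state, arrows lead to a strongly connected set $C$ that no arrow leaves. It suffices to find a good class in $C$.

At a state that maximizes $w$ on $C$, an admissible action stays in $C$ and does not lower the expectation of $w$. It therefore leads only to maximizers. By strong connectedness, $w$ equals a constant $c$ on $C$.

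The routine never leaves $C$. Suppose $C$ contains no good class. Then the routine's long-run average payoff satisfies $g(s)<c$ on $C$. Take $\ell$ from (F3) for the routine on $C$, and extend it by zero. Let $s_n$ maximize $w_n-\lambda_n\ell$ on $C$, and call the maximum $c_n$. Then $c_n\to c$. For large $n$ and every pure action $a$,
$$qw_n(s_n,a,b_{s_n})\le c_n+\lambda_n\,q\ell(s_n,a,b_{s_n}).$$
For admissible $a$, this holds because the next state lies in $C$. For the finitely many inadmissible state-action pairs, it holds because $qw<c$.

Substitute this bound and $w_n(s_n)=c_n+\lambda_n\ell(s_n)$ into (2), and divide by $\lambda_n$. We obtain
$$c_n\le v(s_n,x_{s_n},b_{s_n})+q\ell(s_n,x_{s_n},b_{s_n})-\ell(s_n)+o(1)=g(s_n)+o(1).$$
This contradicts $\max_Cg<c$. ∎

### PROOF OF LEMMA 5

Let $(x,b)$ be a routine that secures $w$, and let $G$ be the union of its good classes. For $s\notin G$, choose an admissible $z_s$ that gives positive probability to every arrow from $s$. An average of admissible actions does so.

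*Step 1: breaking ties.* By Assumption 2, there are strategies $\tilde x$ arbitrarily close to $x$, with the same supports, such that $\mathrm{BR}(s,\tilde x_s)=\{b_s\}$. The chain induced by $(\tilde x,b)$ has the same recurrent classes as the routine. Take $\tilde x$ close enough that their average payoffs change by at most $\kappa$.

Let $\tilde w$ be the largest function with $\tilde w\le w-\kappa$ that satisfies
$$\begin{aligned}\tilde w(s)&\le q\tilde w(s,\tilde x_s,b')&&\text{for all }s\text{ and }b'\in B^\ast(s),\\ \tilde w(s)&\le q\tilde w(s,z_s,b_s)&&\text{for all }s\notin G.\end{aligned}\tag{6}$$
It exists because small constants qualify and the constraints are preserved by suprema. I claim that $\tilde w\ge w-2\kappa$ if $\tilde x$ is close enough to $x$.

Let $Z=\{s:\tilde w(s)=w(s)-\kappa\}$. Each constraint in (6) specifies a transition law from its state. The set $Z$ can be reached from every state using only the laws of binding constraints. Otherwise, the states from which it cannot be reached would be closed under those laws, and raising $\tilde w$ slightly on them would preserve every constraint.

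We can therefore select one binding constraint at each $s\notin Z$ so that the resulting chain hits $Z$ almost surely. Then $\tilde w(s)+\kappa$ is the expectation of $w$ at the hitting state, starting from $s$.

Now replace $\tilde x$ by $x$ in this chain. Supports are unchanged, so it still hits $Z$. By Safety and admissibility, $w$ is a submartingale for the new chain, so the corresponding expectation is at least $w(s)$. There are finitely many possible sets $Z$ and selections, and hitting distributions are continuous in the transition probabilities when supports are fixed. The claim follows. Fix such an $\tilde x$.

*Step 2: adding surprises.* Set $x_s^\xi=\tilde x_s$ on $G$, and $x_s^\xi=(1-\xi)\tilde x_s+\xi z_s$ elsewhere. By Progress, the recurrent classes of $(x^\xi,b)$ are exactly the good classes, where the average payoff is at least $w-\kappa\ge\tilde w$. By (6), $\tilde w$ is a submartingale for this chain. Its long-run average payoff therefore satisfies $g^\xi\ge\tilde w$ in every state.

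Choose $\ell^\xi$ in (F3) to be independent of $\xi$ on $G$. Off $G$, the vectors $g^\xi$ and $\ell^\xi$ solve nonsingular linear systems, so they are rational functions of $\xi$. Hence $\|\ell^\xi\|\le\xi^{1-k'}$ for some $k'\ge1$ and all small $\xi$.

Take $\xi\le\kappa$ and $\lambda\le\xi^{k'}$, so that $\lambda\|\ell^\xi\|\le\xi$, and put
$$f=\tilde w+\lambda\ell^\xi-\kappa .$$
Then $\|f-w\|\le4\kappa$. Against the correct reply,
$$\Phi_f(s,x_s^\xi,b_s)-f(s)\ge\lambda\big[g^\xi(s)-\tilde w(s)+\kappa-\lambda\|\ell^\xi\|\big]\ge0 .$$
Against any other $b'\in B^\ast(s)$, the first line of (6) gives
$$\Phi_f(s,x_s^\xi,b')-f(s)\ge-2\xi\|\tilde w\|-2\xi-\lambda\|f\|\ge-K_1\xi,$$
where $K_1>0$ does not depend on $\xi$ or $\lambda$.

*Step 3: the cost of a mistake.* Let $\gamma$ be obedient at $s$. For $b'$ in the support of $\gamma_B$, let $\pi_{b'}=\gamma(\cdot\mid b')$, so that $b'\in\mathrm{BR}(s,\pi_{b'})$. Then
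$$D_s(x_s^\xi,\gamma)=\sum_{b'}\gamma_B(b')\,H^2\big(q(\cdot\mid s,x_s^\xi,b'),\,q(\cdot\mid s,\pi_{b'},b')\big).$$
For $b'\ne b_s$, the beliefs to which $b'$ is a best reply form a compact set that excludes $\tilde x_s$. By Assumption 1, the corresponding $H^2$ term is at least some fixed $c_1>0$ for all small $\xi$. Thus $D_s(x_s^\xi,\gamma)\ge c_1(1-\gamma_B(b_s))$, and (3) holds with $K=K_1/c_1$. ∎

### PROOF OF THEOREM 2 (Uniform Posture)

Apply Lemma 5 to $w=W$, with $\xi=\lambda^{1/k'}$. Fix an equilibrium of a perturbation that gives weight $\varepsilon$ to the uniform posture. Define $P$, $Q$ and $D_t$ as in the proof of Lemma 2, for the strategy $x^\xi$.

Let $d$ be the dimension of the set of stationary strategies. Those of the form $\delta x^\xi+\lambda x'$, with $x'$ stationary, have uniform measure $\lambda^d$. Each gives a history $h_n$ probability at least $\delta^nP(h_n)$. Hence $L_n\le1/(\varepsilon\lambda^d\delta^n)$, and (F1) and (F2) give
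$$\mathbb E\sum_{t<n}D_t\le\log\frac1{\varepsilon\lambda^d}+n\log\frac1\delta .$$
Average over $n\ge1$ with weights $\lambda\delta^{n-1}$. For $\lambda\le1/2$, this gives $\mathbb E\sum_t\delta^tD_t\le\log(1/(\varepsilon\lambda^d))+2$.

Equilibrium forecasts are obedient, so we can sum (3) along the path. Playing $x^\xi$ yields at least
$$W(s_0)-4\kappa-K\lambda^{1/k'}\Big(\log\frac1{\varepsilon\lambda^d}+2\Big).$$
Let $\lambda\to0$ and then $\kappa\to0$. ∎

### PROOF OF PROPOSITION 1

I give the adversary finitely many mistakes, each of which the long-run player sees coming. Let $V^0=V^\ast_\lambda$. For $j\ge1$, let $V^j$ be the unique solution of
$$V^j(s)=\min\Big\{\max_{\alpha,\ b\in\mathrm{BR}(s,\alpha)}\Phi_{V^j}(s,\alpha,b),\ \ \min_{b\in B^\ast(s)}\max_a\Phi_{V^{j-1}}(s,a,b)\Big\}.\tag{7}$$
These vectors lie in $[0,1]^S$, are nonincreasing in $j$, and are semialgebraic in $\lambda$. Thus $w=\lim_{j\to\infty}\lim_{\lambda\to0}V^j$ exists.

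Choose $\lambda_j\to0$ so that both $V^j$ and $V^{j-1}$, evaluated at $\lambda_j$, converge to $w$. Apply Lemma 4 to maximizers of the first term in (7), along a subsequence. This gives an admissible routine that satisfies Progress for $w$. Where the transition does not depend on $b$, Safety follows from admissibility. Where it does not depend on $a$, Safety follows from the second term in (7). Hence $w\le W$ by Theorem 2. Fix $J$ such that $V^J\le W+\kappa/2$ for all $\delta$ near one.

Attach a counter to public histories, starting at $J$. Call $h$ *exceptional* if its counter $j$ is positive and the second term attains the minimum in (7). In that case, let $b(h)$ be a minimizer and lower the counter by one for the next period.

Take a fixed point as in Step 1 of the proof of Lemma 3, now in $(\alpha_h,\bar\alpha_h,\beta_h)_h$. Keep the first two conditions. Require $\beta_h=b(h)$ at exceptional histories, and $\beta_h\in\Delta(\mathrm{BR}(s,\bar\alpha_h))$ elsewhere. Let the third type play $\pi^{s,b(h)}$ at exceptional histories and $\bar\alpha_h$ elsewhere. Use the prior weights $m(1-\nu)$, $m\nu$ and $1-m$, with no signals.

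At other than exceptional histories, the short-run player's belief about the current action is $\bar\alpha_h$, so she best replies. Each path has at most $J$ exceptional histories, so the third type gives every $h$ probability at least $c_0^JP(h)$. The posterior on the other types is therefore at most $m/((1-m)c_0^J)$. For small $m$, chosen independently of $\sigma$ and $\delta$, this makes $b(h)$ a best reply at exceptional histories.

Summing (7) along the path shows that the payoff under $P$ is at most $V^J(s_0)$. The rational type obtains at most $V^J(s_0)+\nu$. Take $\nu\le\min\{\kappa,1\}/2$ and $\varepsilon=m\nu$. ∎

### PROOF OF THEOREM 3

*Part 1.* Apply the construction for part 2 of Theorem 1 with tolerance $\kappa/2$, or that of Proposition 1 when it applies. Let $(p_1,p_2,p_3)$ be its weights on the rational type, the posture and the third type. They do not depend on the posture, the initial state or $\delta>\bar\delta$. Choose $\zeta\in(0,\kappa]$ so that any unique best reply to a pure action remains a best reply when that action has probability at least $1-\zeta$.

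Consider a history $h'$ that ends with the long-run player's first departure from the path. Take the constructed equilibrium from the last state of $h'$, for the continuation posture obtained by conditioning $\sigma$ on $h'$. If $h'$ has probability zero under $\sigma$, use any posture. After $h'$, use the signals and short-run strategies of that equilibrium.

Define two types $\omega_1$ and $\omega_3$. Until the first departure, both play the conditional mean action of $\sigma$. Afterwards, they play the strategies of the rational type and of the third type, respectively, in the chosen equilibrium. Put weights $1-\zeta$, $\zeta p_1$, $\zeta p_2$ and $\zeta p_3$ on $\omega_R$, $\omega_1$, $\sigma$ and $\omega_3$. Let the rational type and the short-run players follow the path.

On the path, the posterior on $\omega_R$ is at least $1-\zeta$, so $b(h)$ is a best reply. After a first departure of positive probability, the posterior on $(\omega_1,\sigma,\omega_3)$ is $(p_1,p_2,p_3)$, so the short-run players best reply thereafter. A first deviation to $a$ at $h$ yields at most
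$$\lambda+\delta\big[qW(s,a,b(h))+\kappa/2\big],$$
which is at most $U(h)$ when $\lambda\le\kappa/2$. This proves part 1 with $\varepsilon=\zeta p_2$.

*Part 2.* Let $\sigma^{\ast\ast}$ draw $n\ge1$ with probability $2^{-n}$, randomize uniformly for $n$ periods, and then follow a type drawn from $\sigma^\ast$. Let $\bar A$ be the largest number of long-run actions in any state.

Any history of length $n$ that the long-run player can reach has positive equilibrium probability. At such a history, the posterior weight on continuing according to $\sigma^\ast$ is at least $\varepsilon(2\bar A)^{-n}$. The proof of part 1 of Theorem 1 uses only the short-run players' best replies. It therefore lets him secure $W(s')-o(1)$ from that history, uniformly over $n\le t+1$, where $s'$ is its last state. At a history he reaches with positive probability, he can play any $a$ and then secure this amount. ∎

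### PROOF OF PROPOSITION 2

In an absorbing state, $W$ equals the permanent payoff. By Theorem 2, it remains to find the largest value $w$ in the live state that is securable together with these values.

Fix a routine $(x,b)$. Safety says that $w\le r(x,b')$ for every $b'\in B^\ast$ with $e(x,b')>0$. Suppose it holds. If $e(x,b)>0$, then Progress holds, and
$$w\le r(x,b)\le\max_{a:\ e(a,b)>0}r(a,b).$$
If $e(x,b)=0$, then Progress holds exactly when $v(x,b)\ge w$ or some admissible action can end the game. The latter is true exactly when some pure $a$ has $e(a,b)>0$ and $r(a,b)\ge w$.

In both cases, the routine secures $w$ if and only if $w$ is at most the minimum in the statement. Maximizing over routines gives the first formula. Setting $r=0$ gives the second. ∎
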